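\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Rad}{\operatorname{Rad}}

\begin{document}

\title[Isometries between sets of invertible elements: a short proof]{A short proof of the extension theorem for isometries between sets of invertible elements in Jordan-Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\fM$ and $\fN$ be clopen subsets of the sets of invertible elements of two unital Jordan-Banach algebras $M$ and $N$, each containing the unit. We give a short and elementary proof that every surjective isometry from $\fM$ onto $\fN$ has the form $a\mapsto T_0(a)+u_0$, where $T_0$ is a real-linear isometry of $M$ onto $N$ and $u_0$ belongs to the McCrimmon radical of $N$. This contains a theorem of A.M. Peralta, in which the algebras are complex and the sets are stable under powers, inverses and quadratic products. The proof uses neither spectra nor numerical ranges, and is valid over both the real and the complex field. We also recover Peralta's description of these maps for JB$^*$-algebras, without appealing to the structure theorem for real-linear isometries of JB$^*$-triples.
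\end{abstract}

\maketitle

\section{Introduction}

By a theorem of P. Mankiewicz \cite{Mank}, a surjective isometry between connected open subsets of normed spaces is the restriction of an affine isometry. Without connectedness this fails (see the example in \cite[\S 2]{HatLocal}). The invertible group of a Banach algebra is often disconnected, yet O. Hatori showed that a surjective isometry between open subgroups of the invertible groups of two unital complex Banach algebras always has an affine isometric extension, whose value at zero lies in the Jacobson radical \cite[Theorem 3.2]{Hat2011}. For C$^*$-algebras, O. Hatori and K. Watanabe expressed the extension in terms of a Jordan $^*$-isomorphism \cite{HatWat}.\smallskip

A.M. Peralta carried both results over to Jordan algebras, where the invertible elements no longer form a group. His main theorem is the following (the notation is recalled in Section~\ref{s radical}).

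\begin{theorem}\label{t Peralta}{\rm(\cite[Theorem 3.5]{Per})}
Let $M$ and $N$ be unital complex Jordan-Banach algebras. Let $\fM$ and $\fN$ be non-empty clopen subsets of $M^{-1}$ and $N^{-1}$, each stable under powers, inverses and the operation $(a,b)\mapsto U_a(b)$, and let $\Delta:\fM\to\fN$ be a surjective isometry. Then $\Delta-w_0$ maps $\fM$ isometrically onto $\fN$ for every $w_0\in\Rad(N)$. Moreover, $\Delta=T_0|_{\fM}+u_0$ for some surjective real-linear isometry $T_0:M\to N$ and some $u_0\in\Rad(N)$.
\end{theorem}

The proof in \cite{Per} is the only one we know of. Like Hatori's, it begins by showing through a spectral computation that $u_0=\lim_{a\to0}\Delta(a)$ is in the radical, and then proves that $\Delta-u_0$ is linear. It draws on B. Aupetit's spectral characterization of the radical \cite{Aup}, sharpened by means of the holomorphic functional calculus; on O. Loos's description of the principal component \cite{Loos}; on K. McCrimmon's formula for the radical of a homotope \cite{McC71}; on the Bohnenblust--Karlin inequality for the numerical radius; and on Mankiewicz's theorem.\smallskip

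Of these tools we keep only the last, for convex sets, and we include its proof. We also reverse the order of the two steps. Mankiewicz's theorem gives an affine isometry $T_0+u_0$ which agrees with $\Delta$ on a convex cone $\Omega$ around the unit. The inequality $\|x^2\|\leq\|x\|^2$ implies that a point is determined by its distances to the points of $\Omega$ (Lemma~\ref{l distances}), so the two maps agree on all of $\fM$. Multiplying the equality $\fN=T_0(\fM)+u_0$ by $2$ then yields $\fN+u_0=\fN$. Finally, the translations preserving $\fN$ form a quasi-invertible ideal, which lies in the radical by the definition of the latter (Proposition~\ref{p radical}).\smallskip

Several ideas come from earlier work. The cone $\Omega$, and the use of distances to its points to compare $\Delta$ with its candidate extension, are Hatori's \cite{Hat2011}. The application of Mankiewicz's theorem to $\Omega$ is Peralta's \cite{Per}. Proposition~\ref{p radical} is a Jordan counterpart of the results of A. Lebow and M. Schechter on perturbation classes in associative Banach algebras \cite{LebSch}.\smallskip

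Section~\ref{s radical} deals with the radical. Section~\ref{s isometries} proves Theorem~\ref{t main}, which contains Theorem~\ref{t Peralta}. In Section~\ref{s JB} we deduce the result for JB$^*$-algebras, \cite[Theorem 4.1]{Per}, from a Taylor expansion.

\section{The McCrimmon radical as a group of translations}\label{s radical}

A \emph{unital Jordan-Banach algebra} is a real or complex Banach space $M$ with a commutative bilinear product $\circ$ and a unit $\one$ such that
$$(a\circ b)\circ a^2=a\circ(b\circ a^2),\qquad \|a\circ b\|\leq\|a\|\,\|b\|,\qquad \|\one\|=1 .$$
We write $L_a(x)=a\circ x$ and $U_a=2L_a^2-L_{a^2}$. Thus $U_a(\one)=a^2$, and expanding the definition gives
\begin{equation}\label{eq polar}
U_{\one+x}-U_{\one-x}=4L_x\qquad(x\in M).
\end{equation}
An element $a$ is \emph{invertible} if some (necessarily unique) $a^{-1}\in M$ satisfies $a\circ a^{-1}=\one$ and $a^2\circ a^{-1}=a$. The set of these elements is denoted by $M^{-1}$. An \emph{ideal} is a subspace $I$ with $M\circ I\subseteq I$. Open and closed balls are written $B(a,r)$ and $\overline B(a,r)$.\smallskip

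The proof of the main theorem needs only the following basic facts. For the first two see \cite[\S4.1, in particular Theorems 4.1.3 and 4.1.7]{CR}. The third is the definition of the radical, see \cite[Theorem 1]{McC69}.
\begin{enumerate}
\item[(J1)] $M^{-1}$ is open and contains $B(\one,1)$.
\item[(J2)] An element $a$ is invertible if and only if $U_a$ is bijective, and then $U_a^{-1}=U_{a^{-1}}$. The element $U_a(b)$ is invertible if and only if both $a$ and $b$ are.
\item[(J3)] Among the ideals $I$ with $\one-I\subseteq M^{-1}$ (the \emph{quasi-invertible} ideals) there is a largest one, the \emph{McCrimmon radical} $\Rad(M)$.
\end{enumerate}

We call a set $\fM\subseteq M^{-1}$ \emph{admissible} if it is clopen in $M^{-1}$ and contains $\one$. The sets in Theorem~\ref{t Peralta} are admissible, because $\one=U_{b^{-1}}(b^2)$ for every invertible $b$. An admissible set $\fM$ is open in $M$, and
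\begin{enumerate}
\item[(C)] every connected subset of $M^{-1}$ which meets $\fM$ is contained in $\fM$.
\end{enumerate}
Applying (C) to rays, we get
\begin{equation}\label{eq cone}
t\,\fM=\fM\qquad(t>0).
\end{equation}

\begin{proposition}\label{p radical}
Let $\fN$ be an admissible set in a unital Jordan-Banach algebra $N$. Then
$$\Rad(N)=\{w\in N:\ \fN+w=\fN\}.$$
\end{proposition}

\begin{proof}
The set $I$ on the right is an additive group, and it is invariant under every linear map which sends $\fN$ onto $\fN$. By \eqref{eq cone}, it is a real subspace.

Let $\|x\|<1$ and $b\in\fN$. By (J1) and (J2), the continuous paths $t\mapsto U_{\one+tx}(b)$ and $t\mapsto U_{\one+tx}^{-1}(b)$, $-1\leq t\leq1$, lie in $M'=N^{-1}$. They pass through $b$, so they lie in $\fN$ by (C). Hence $U_{\one\pm x}(\fN)=\fN$, and \eqref{eq polar} gives $x\circ I\subseteq I$. By scaling, $N\circ I\subseteq I$; in the complex case this includes $iI\subseteq I$. Thus $I$ is an ideal. As $\one-I\subseteq\fN\subseteq N^{-1}$, we have $I\subseteq\Rad(N)$.

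Conversely, let $w\in\Rad(N)$ and $b\in\fN$. For every real $t$,
$$U_{b^{-1}}U_{b+tw}(\one)=\one+U_{b^{-1}}(2t\,b\circ w+t^2w^2)\in\one+\Rad(N)\subseteq N^{-1},$$
so $b+tw$ is invertible by (J2). By (C), the line $b+\mathbb{R}w$ lies in $\fN$. Therefore $\fN\pm w\subseteq\fN$, that is, $w\in I$.
\end{proof}

\section{Surjective isometries between clopen sets of invertible elements}\label{s isometries}

We first record the convex case of Mankiewicz's theorem \cite[Theorem 2]{Mank}. The proof is included for completeness and is not new: it is the reflection argument of J. V\"ais\"al\"a \cite{Vai}, in the local form given by Hatori \cite{HatLocal}.

\begin{lemma}\label{l Mank}
Let $X$ and $Y$ be real normed spaces, let $V\subseteq X$ be non-empty, open and convex, and let $f:V\to Y$ be an isometry with open range. Then $f$ extends to an affine isometry of $X$ onto $Y$.
\end{lemma}

\begin{proof}
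Suppose that $x,y\in V$ and $r=\|x-y\|$ satisfy $\overline B(x,r)\subseteq V$ and $\overline B(f(x),r)\subseteq f(V)$. Then $f$ maps $K=\overline B(x,r)\cap\overline B(y,r)$ onto $K'=\overline B(f(x),r)\cap\overline B(f(y),r)$. The reflections $\sigma(z)=x+y-z$ and $\sigma'(z)=f(x)+f(y)-z$ preserve $K$ and $K'$, respectively. Put $m=\frac12(x+y)$, and let $\lambda<\infty$ be the supremum of $\|g(m)-m\|$ over all surjective isometries $g:K\to K$. Each such $g$ satisfies
$$2\|g(m)-m\|=\|\sigma g(m)-g(m)\|=\|g^{-1}\sigma g(m)-m\|\leq\lambda ,$$
so $\lambda=0$. In particular $f^{-1}\sigma'f$ fixes $m$, that is, $f(m)=\frac12(f(x)+f(y))$.

Given $a,b\in V$, put $x_k=a+\frac kn(b-a)$ for $0\leq k\leq n$. Since $[a,b]$ and $f([a,b])$ are compact, for all large $n$ the previous paragraph applies to each pair $x_{k-1},x_{k+1}$. Hence $f(x_k)=f(a)+\frac kn(f(b)-f(a))$, and by continuity $f$ is affine on $V$.

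After translations we may assume that $0\in V$ and $f(0)=0$. Then $T(x)=\varepsilon^{-1}f(\varepsilon x)$ does not depend on the choice of $\varepsilon>0$ with $\varepsilon x\in V$, and defines a linear isometry extending $f$. Its range is a subspace containing the open set $f(V)$, so it is $Y$.
\end{proof}

For a unital Jordan-Banach algebra $M$, let
$$\Omega=\bigcup_{t>0}B(t\one,t).$$
The union is increasing, so $\Omega$ is open and convex. It contains $\one$ and, by (J1), lies in $M^{-1}$. By (C), it lies in every admissible set.

\begin{lemma}\label{l distances}
If $a,c\in M$ satisfy $\|b-a\|=\|b-c\|$ for all $b\in\Omega$, then $a=c$.
\end{lemma}

\begin{proof}
Put $d=c-a$, fix an integer $n\geq1$, and let $t=n\|d\|+\|a\|+1$. For each integer $k$ with $|k|\leq n$, the point $b=t\one+a+kd$ belongs to $B(t\one,t)$, so
$$\|t\one+kd\|=\|t\one+(k-1)d\|.$$
Consequently $\|t\one\pm nd\|=\|t\one\|=t$, and
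$$4tn\|d\|=\|(t\one+nd)^2-(t\one-nd)^2\|\leq2t^2 .$$
Thus $2n\|d\|\leq t$, that is, $n\|d\|\leq\|a\|+1$. As $n$ is arbitrary, $d=0$.
\end{proof}

\begin{theorem}\label{t main}
Let $\fM$ and $\fN$ be admissible sets in real or complex unital Jordan-Banach algebras $M$ and $N$, and let $\Delta:\fM\to\fN$ be a surjective isometry. Then $\Delta-w_0$ maps $\fM$ isometrically onto $\fN$ for every $w_0\in\Rad(N)$. Moreover, there are a surjective real-linear isometry $T_0:M\to N$ and an element $u_0\in\Rad(N)$ with
$$\Delta(a)=T_0(a)+u_0\qquad(a\in\fM).$$
\end{theorem}

\begin{proof}
The first assertion is immediate from Proposition~\ref{p radical}.

The set $\Delta(\Omega)$ is open in $\fN$, hence in $N$. By Lemma~\ref{l Mank}, $\Delta$ agrees on $\Omega$ with a map $F=T_0+u_0$, where $T_0:M\to N$ is a surjective real-linear isometry and $u_0\in N$. For $a\in\fM$ and $b\in\Omega$ we have
$$\|b-F^{-1}\Delta(a)\|=\|\Delta(b)-\Delta(a)\|=\|b-a\|.$$
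Lemma~\ref{l distances} gives $F^{-1}\Delta(a)=a$, so $\Delta=F$ on $\fM$. In particular $\fN=T_0(\fM)+u_0$, and by \eqref{eq cone},
$$\fN=2\fN=T_0(2\fM)+2u_0=T_0(\fM)+2u_0=\fN+u_0 .$$
By Proposition~\ref{p radical}, $u_0\in\Rad(N)$.
\end{proof}

\begin{remark}
The corresponding step in \cite{Hat2011,Per} first shows that $\Delta-u_0$ is odd, by going around the origin with complex scalars. It then uses the points $a\pm2\|a\|\one$ and a numerical range argument. Lemma~\ref{l distances} uses a long arithmetic progression inside $\Omega$ instead. This makes both arguments unnecessary, and allows real scalars.
\end{remark}

\section{The JB$^*$-algebra case}\label{s JB}

A unital \emph{JB$^*$-algebra} is a unital complex Jordan-Banach algebra $N$ with a conjugate-linear algebra involution such that $\|U_a(a^*)\|=\|a\|^3$ for all $a$. Its self-adjoint part is denoted by $N_{sa}$. An element $u$ is \emph{unitary} if it is invertible with $u^{-1}=u^*$. An element $s$ is \emph{central} if $L_s$ commutes with every $L_x$, and a \emph{projection} is a self-adjoint idempotent. Besides the fundamental formula $U_{U_a(b)}=U_aU_bU_a$ \cite[Proposition 3.4.15]{CR}, we use the following standard facts.
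\begin{enumerate}
\item[(B1)] The involution is isometric \cite[Lemma 4]{You}, and $\Rad(N)=\{0\}$ \cite[Lemma 4.4.28]{CR}.
\item[(B2)] Every unitary is an extreme point of the closed unit ball, and every extreme point $v$ of that ball satisfies $U_v(v^*)=v$ \cite[Lemma 4.1 and Proposition 4.3]{BKU}.
\item[(B3)] If $u$ is unitary, the Banach space $N$ is a JB$^*$-algebra $N_{u^*}$ (the \emph{$u^*$-homotope}) with unit $u$, squaring map $x\mapsto U_x(u^*)$ and involution $x\mapsto U_u(x^*)$ \cite[Lemma 4.2.41]{CR}. Its quadratic operators are $U_xU_{u^*}$ \cite[1.7]{Jac}, so by (J2) it has the same invertible elements as $N$.
\end{enumerate}

In \cite{Per}, the next result is derived from T. Dang's theorem on real-linear isometries of JB$^*$-triples \cite{Dang}. We argue directly, with two classical devices: extreme points, as in R.V. Kadison's work \cite{Kad}, and the expansion of $T(e^{ith})$, as in the theorem of B. Russo and H.A. Dye on maps preserving unitaries \cite{RusDye}. The central projection is obtained from $T(i\one)$, as in \cite{HatWat}.

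\begin{theorem}\label{t JB}
Let $\fM$ and $\fN$ be admissible sets in unital JB$^*$-algebras $M$ and $N$, and let $\Delta:\fM\to\fN$ be a surjective isometry. Then $u=\Delta(\one)$ is unitary, and
$$\Delta(a)=J(p\circ a)+J((\one-p)\circ a^*)\qquad(a\in\fM)$$
for some central projection $p\in M$ and some complex-linear Jordan $^*$-isomorphism $J:M\to N_{u^*}$. If a unitary $w\in N$ satisfies $U_w(u)=\one$, then $\Phi=U_wJ$ is a complex-linear Jordan $^*$-isomorphism of $M$ onto $N$, and
$$\Delta(a)=U_{w^*}\big(\Phi(p\circ a)+\Phi((\one-p)\circ a^*)\big)\qquad(a\in\fM).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{t main} and (B1), $\Delta$ extends to a surjective real-linear isometry $T:M\to N$. The image $v$ of a unitary belonging to $\fM$ is an invertible extreme point of the closed unit ball. By (B2), $U_v(v^*)=v=U_v(v^{-1})$, so $v$ is unitary. In particular $u$ is unitary. The set $\fN$ is also admissible in $N_{u^*}$, so to prove the first formula we may replace $N$ by $N_{u^*}$ and assume that $T(\one)=\one$.\smallskip

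Let $h\in M_{sa}$. For real $t$, the elements $e^{ith}$ and $ie^{ith}$ are unitaries, and they lie in $\fM$ by (C). Hence both
\begin{align}
T(e^{ith})&=\one+tT(ih)-\tfrac{t^2}{2}T(h^2)+O(t^3),\label{eq exp1}\\
T(ie^{ith})&=T(i\one)-tT(h)+O(t^2)\label{eq exp2}
\end{align}
satisfy the equation $v\circ v^*=\one$. For \eqref{eq exp1}, the coefficient of $t$ in this equation shows that $S(h)=-iT(ih)$ is self-adjoint. The coefficient of $t^2$ shows that $S(h)^2=R(h^2)$, where $R(h)=\frac12(T(h)+T(h)^*)$. The maps $R,S:M_{sa}\to N_{sa}$ are real-linear, so
\begin{equation}\label{eq RS}
R(h\circ k)=S(h)\circ S(k)\qquad(h,k\in M_{sa}).
\end{equation}
In particular $s=S(\one)$ satisfies $s^2=\one$ and $R=L_sS$.\smallskip

Since $T$ is onto and $T(iM_{sa})\subseteq iN_{sa}$, the map $R$ is onto $N_{sa}$. Therefore $L_s(N)=N$. Linearizing the Jordan identity $[L_a,L_{a^2}]=0$ at $a=s$ gives
$$2[L_s,L_{s\circ x}]=[L_{s^2},L_x]=0\qquad(x\in N),$$
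so $s$ is central. It follows that $s\circ(s\circ x)=x$ and $(s\circ x)\circ(s\circ y)=x\circ y$ for all $x,y\in N$. As $S$ is injective, $R=L_sS$ is bijective, and by \eqref{eq RS} it preserves products. Thus $J(h+ik)=R(h)+iR(k)$, for $h,k\in M_{sa}$, defines a complex-linear Jordan $^*$-isomorphism, and $p=J^{-1}(\frac12(\one+s))$ is a central projection.\smallskip

For \eqref{eq exp2}, where $T(i\one)=is$, the coefficient of $t$ in $v\circ v^*=\one$ gives $s\circ(T(h)-T(h)^*)=0$. Hence $T(h)=R(h)$. Since $S=L_sR$ and $s=J(2p-\one)$, for $a=h+ik$ we obtain
$$T(a)=R(h)+i\,s\circ R(k)=J\big(h+i(2p-\one)\circ k\big)=J(p\circ a)+J((\one-p)\circ a^*).$$

For the last assertion we return to the original product and involution of $N$. If $U_w(u)=\one$, then $u=U_{w^*}(\one)$, so $u^*=U_w(\one)$. The fundamental formula gives $U_u=U_{w^*}^2$ and
$$U_w(U_x(u^*))=U_wU_xU_w(\one)=(U_w(x))^2,\qquad U_w(U_u(x^*))=U_{w^*}(x^*)=(U_w(x))^* .$$
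Thus $U_w:N_{u^*}\to N$ is a Jordan $^*$-isomorphism with inverse $U_{w^*}$, and the second formula follows from the first.
\end{proof}

\end{document}
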